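\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{cond}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\hP}{\widehat{\mathbf P}}
\newcommand{\hE}{\widehat{\mathbf E}}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\hS}{\widehat S}
\newcommand{\T}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\vep}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\convd}{\stackrel{\mathcal D}{\longrightarrow}}
\DeclareMathOperator{\atanh}{atanh}
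\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Quenched central limit theorems for the Ising model\\ on the configuration model at all non-critical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove random quenched and averaged quenched central limit theorems for the total spin of the ferromagnetic Ising model on the configuration model, at every point of the phase diagram except the critical one. In zero field at low temperature the theorems concern the absolute value of the total spin. There, and in nonzero field, we only assume that the degree distribution converges together with its mean. In zero field at high temperature we also assume convergence of the second moment, and this cannot be dropped. The averaged quenched variance is the susceptibility plus an explicit term produced by the graph. Whenever the magnetization is nonzero, this term vanishes if and only if the limiting degree is constant. This proves a conjecture of Giardin\`a, Giberti, van der Hofstad and Prioriello, who treated degrees at most two, and extends it to the region of phase coexistence.
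\end{abstract}

\section{Introduction and main results}

The total spin of an Ising model on a random graph fluctuates for two reasons: the spins are random given the graph, and their conditional mean depends on the graph. The \emph{random quenched} measure sees only the first effect, while the \emph{averaged quenched} measure sees both.

Giardin\`a, Giberti, van der Hofstad and Prioriello \cite{GGHP} studied the central limit theorem (CLT) under these two measures in the uniqueness regime. Their random quenched CLT concerns locally tree-like graphs. Their averaged quenched CLT concerns the configuration model with degrees in $\{1,2\}$, where all components are lines or cycles and there is no phase transition. They conjectured that, in general, the two CLTs have different variances when the degrees are not all equal, and the same variance for random regular graphs.

The aim of this paper is to prove this conjecture for the configuration model with a general degree distribution, and to remove the restriction to the uniqueness regime. In the rest of this section we define the model, and state and discuss the results. Section~\ref{sec-rq} proves the random quenched CLT, and Section~\ref{sec-aq} the averaged quenched results. At low temperature both rely on a bound on correlations inside a single phase, which is proved in Section~\ref{sec-low}.

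\subsection{The configuration model}

Let $(d_v)_{v\in[N]}$ be positive integers with even sum $\ell_N=2n$. Give $d_v$ half-edges to the vertex $v$ and pair all half-edges uniformly at random. The resulting multigraph is $G_N$, and $Q_N$ denotes its law. Let $D_N$ be the degree of a uniformly chosen vertex.

\begin{cond}[Degree regularity]\label{cond}
There is a random variable $D$ such that, as $N\to\infty$,
\[
\text{\rm(a)}\ \ D_N\convd D,\qquad
\text{\rm(b)}\ \ \E D_N\to\E D<\infty,\qquad
\text{\rm(c)}\ \ \E D_N^2\to\E D^2<\infty .
\]
\end{cond}

\noindent
Parts (a) and (b) are assumed throughout, and (c) only where we say so. By (a) and (b), any $o(N)$ vertices have total degree $o(N)$. Put
\[
\rho_k=\frac{(k+1)\mathbb P(D=k+1)}{\E D},\qquad \nu=\sum_{k\ge0}k\rho_k\in[0,\infty],
\]
and define $\rho^{(N)}$ and $\nu_N$ from $D_N$ in the same way.

Let $\T$ be the Galton--Watson tree with offspring law $\rho$, and let $\T_D$ be the tree whose root is joined to $D$ independent copies of $\T$. The local limit of $G_N$ around a uniform vertex is $\T_D$. Around a uniform edge it consists of two independent copies of $\T$ with their roots joined. Finitely many independently chosen vertices or edges have independent limits \cite{vdH}.

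\subsection{Measures and thermodynamic quantities}

For $\beta>0$ and $B\in\mathbb R$, the random quenched and averaged quenched measures on $\{-1,1\}^N$ are
\[
\mu_{G_N}(\sigma)=\frac1{Z_{G_N}(\beta,B)}\exp\Big(\beta\sum_{uv\in E(G_N)}\sigma_u\sigma_v+BS_N\Big),
\qquad P_N(\sigma)=Q_N\big(\mu_{G_N}(\sigma)\big),
\]
where $S_N=\sum_v\sigma_v$. A measure and its expectation share the same symbol. By spin flip symmetry we take $B\ge0$.

Put $\theta=\tanh\beta$ and $\beta_c=\atanh(1/\nu)$, with $\beta_c=\infty$ if $\nu\le1$ and $\beta_c=0$ if $\nu=\infty$. The non-critical parameters form three regimes:
\begin{itemize}
\item[(F)] $B>0$;
\item[(H)] $B=0$ and $\beta<\beta_c$, where we also assume Condition~\ref{cond}(c);
\item[(L)] $B=0$ and $\beta>\beta_c$.
\end{itemize}
We set $\hS_N=S_N$ in (F) and (H), and $\hS_N=|S_N|$ in (L).

For a locally finite tree $T$ with root $o$, let $\mu_T^+$ be the Gibbs state with plus boundary condition, and put
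\[
x(T)=\mu_T^+(\sigma_o),\qquad \dot x(T)=\sum_{v\in T}\Cov_{\mu_T^+}(\sigma_o,\sigma_v).
\]
The \emph{magnetization} and the \emph{susceptibility} are
\[
M=\E\,x(\T_D),\qquad \chi=\E\,\dot x(\T_D).
\]

To describe the contribution of the graph, take independent copies $\T_1,\dots,\T_4$ of $\T$, write $x_i=x(\T_i)$ and $\dot x_i=\dot x(\T_i)$, and set
\begin{equation}\label{Xi}
\Phi_{ij}=\theta\,\frac{\dot x_ix_j+x_i\dot x_j}{1+\theta x_ix_j},\qquad
\Xi=\Phi_{12}+\Phi_{34}-\Phi_{13}-\Phi_{24}.
\end{equation}
Retain each edge of $\T_1$ and $\T_2$ independently with probability $t$. Let $\cR_t$ be the pair of retained components of the roots, each vertex being marked with its number of children in the full tree. Define
\begin{equation}\label{sigmaG}
\sigma_G^2=\frac{\E D}2\int_0^1\E\Big[\big(\E[\Xi\mid\cR_t]\big)^2\Big]\,dt .
\end{equation}

\subsection{CLTs in the random and averaged quenched settings}

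\begin{theorem}[Random quenched CLT]\label{thm-rq}
In each of the regimes {\rm(F), (H), (L)} we have $0<\chi<\infty$, and the law of
\[
\frac{\hS_N-\mu_{G_N}(\hS_N)}{\sqrt N}\qquad\text{w.r.t. }\mu_{G_N}
\]
converges weakly to $\mathcal N(0,\chi)$, in $Q_N$-probability. Its variance converges to $\chi$ in $L^1(Q_N)$.
\end{theorem}

\begin{theorem}[Averaged quenched CLT]\label{thm-aq}
In each of the regimes {\rm(F), (H), (L)} we have $\sigma_G^2<\infty$, and
\begin{align}
\frac{\mu_{G_N}(\hS_N)-P_N(\hS_N)}{\sqrt N}&\convd\mathcal N(0,\sigma_G^2)&&\text{w.r.t. }Q_N,\label{clt-graph}\\
\frac{\hS_N-P_N(\hS_N)}{\sqrt N}&\convd\mathcal N(0,\chi+\sigma_G^2)&&\text{w.r.t. }P_N.\label{clt-aq}
\end{align}
In both cases the variances converge as well.
\end{theorem}

\noindent
The next theorem determines when the two CLTs differ.

\begin{theorem}[Positivity of the graph variance]\label{thm-pos}
In the regimes {\rm(F)} and {\rm(L)}, $\sigma_G^2=0$ if and only if $D$ is almost surely constant. In the regime {\rm(H)}, $\sigma_G^2=0$.
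\end{theorem}

\begin{corollary}[Simple graphs]\label{cor-simple}
Under Condition~\ref{cond}{\rm(a)--(c)}, Theorems~\ref{thm-rq} and~\ref{thm-aq} also hold, with the same $\chi$ and $\sigma_G^2$, for the uniform simple graph with degrees $(d_v)$.
\end{corollary}

\subsection{Discussion}

\subsubsection{Relation to earlier work}

The averaged quenched CLTs of \cite[Theorems 1.5 and 1.6]{GGHP} are the case of \eqref{clt-aq} with degrees at most two. Theorems~\ref{thm-aq} and~\ref{thm-pos} prove the conjecture of \cite[Section 1.6.3]{GGHP}. In the uniqueness regime its positivity claim has to be read with $B\ne0$, since $\mu_{G_N}(S_N)=0$ in zero field. In (F) and (H), Theorem~\ref{thm-rq} is essentially \cite[Theorem 1.3]{GGHP}, without the assumption of a strongly finite mean. Its new content is the regime (L). Annealed CLTs, which concern a different measure, are proved in \cite{GGHP2,Can}.

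The thermodynamic limit is due to Dembo and Montanari \cite{DM} and to Dommers, Giardin\`a and van der Hofstad \cite{DGH}. Local convergence to the plus state at low temperature was proved by Montanari, Mossel and Sly \cite{MMS} and by Basak and Dembo \cite{BD}, under expansion assumptions. A CLT in the pure phase of regular graphs is suggested on this basis in \cite[Section 1.6.5]{GGHP}. Local convergence alone does not control $S_N$ on the scale $\sqrt N$, and Section~\ref{sec-low} supplies the estimate that is needed.

The closest recent result is that of Coja-Oghlan, Kaaser, Rolvien, Zakharov and Zampetakis \cite{CKRZZ}. They prove a CLT for $\log Z$ on Erd\H os--R\'enyi graphs, in positive field and at all low temperatures outside a countable set. The edge-exposure martingale in Section~\ref{sec-aq}, and the form of \eqref{sigmaG} as an integral over partially revealed trees, parallel their approach. The difference is that one edge changes $\log Z$ by at most $\beta$, whereas its effect on the mean total spin is a sum of correlations over the whole graph. For other CLTs in the configuration model see \cite{BR}, and \cite{AY}, which also combines martingales with switchings.

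\subsubsection{CLT proof strategy}

We take two independent spin configurations and split the set where they disagree into clusters with independent signs. This is the graphical form \cite{RMC} of the duplicate variables of Percus and Lebowitz \cite{Leb}. If the clusters are small, the difference of the two total spins is Gaussian, and Cram\'er's theorem gives Theorem~\ref{thm-rq}. Small clusters also imply that a switching of two edges has an almost local effect on the mean total spin, which gives Theorem~\ref{thm-aq}.

In (F) the clusters are small by the GHS inequality. In (L) we write the probability that a cluster contains a given tree as a product of two monotone factors. One is bounded using plus boundary conditions, and the other using a sparse set of connections to a macroscopic random-cluster component. The two bounds match because the tree recursion is concave, a property also exploited in \cite{DM,PP}.

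\subsubsection{Violation of the CLT outside the three regimes}

Let $B=0$. Then $S_N$ is the sum of the sizes of the random-cluster components $K$, taken with independent signs. By the Paley--Zygmund inequality and symmetry, no centering makes $S_N/\sqrt N$ tight if $N^{-1}\sum_K|K|^2\to\infty$ in probability. The random-cluster measure dominates percolation with parameter $\theta$ \cite{Gri}, so this divergence occurs in two situations.

The first is $\beta=\beta_c\in(0,\infty)$, where percolation on $\T_D$ has infinite mean cluster size. The critical limit law on regular and Erd\H os--R\'enyi graphs has been found by Prodromidis and Sly \cite{PS}. The second is when one vertex has degree about $N^{2/3}$ and the other degrees are bounded. Such a vertex is compatible with (a) and (b), so (c) cannot be omitted in (H).

\section{Proofs of random quenched results}\label{sec-rq}

From now on we write $G,Q,S,\ell,\mu$ for $G_N,Q_N,S_N,\ell_N,\mu_{G_N}$, and $N$ is large. The constants $c,C>0$ do not depend on $N$ and may change from line to line. The ball of radius $R$ around $v$ is $\Lambda_R(v)$.

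We use three classical inequalities \cite{FV,GHS}. Increasing functions are positively correlated (FKG). For nonnegative fields, magnetizations increase with the couplings and the fields (GKS), and all their second derivatives in the fields are nonpositive (GHS).

\subsection{The tree recursion}

Put $\xi(y)=\atanh(\theta y)$ for $y\in[0,1]$. If $(x_i,\dot x_i)$ are the values of the subtrees at the children of the root, then
\begin{equation}\label{rec}
x=\tanh\Big(B+\sum_i\xi(x_i)\Big),\qquad
\frac{\dot x}{1-x^2}=1+\sum_i\frac{\theta\dot x_i}{1-\theta^2x_i^2}.
\end{equation}
The second identity follows by differentiating the first in the field at a vertex $v$ and summing over $v$.

Let $F_R(y)$ be the value at the root of $\T$ when the first recursion is started from values $y_u\in[0,1]$ in generation $R$. Thus $F_R(1)\downarrow x(\T)$. As an infimum of continuous increasing functions of $B$, $x$ is right-continuous in $B$, and so is $M$.

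One step of the recursion is increasing, and all its second partial derivatives are nonpositive. For the mixed derivatives this is concavity of $\tanh$. In a single variable the map is $y\mapsto(a+\theta y)/(1+a\theta y)$ with $a\in[0,1)$, which is concave. By the chain rule, $F_R$ has the same properties.

\begin{lemma}[Loss of memory of the boundary]\label{lem-tree}
Assume {\rm(F)} and fix $\delta\ge0$, or assume {\rm(L)} and fix $\delta>0$. Given the tree up to generation $R$, let the $y_u$ be i.i.d.\ with mean at least $\delta$. Then $\E|F_R(y)-x(\T)|\to0$ as $R\to\infty$, and $\E x(\T)>0$. In {\rm(H)}, $x(\T)=0$ a.s.
\end{lemma}

\begin{proof}
Let $\varphi_R(\delta)$ be the mean of $F_R$ for i.i.d.\ Bernoulli$(\delta)$ boundary values. It is increasing in $\delta$, and concave because the mixed derivatives of $F_R$ are nonpositive. Concavity of $F_R$ in each variable gives
\[
\E F_R(y)\ge\varphi_R(\delta),\qquad\text{and in particular}\qquad\varphi_{R+1}(\delta)\ge\varphi_R(\varphi_1(\delta)).
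\]
We may decrease $\delta$ so that $\varphi_1(\delta)>\delta$. Indeed, $\varphi_1(0)=\tanh B>0$ in (F). In (L), $\varphi_1(\delta)\ge\theta\sum_k\rho_k(1-(1-\delta)^k)>\delta$ for small $\delta>0$, because $\theta\nu>1$.

Then $\varphi_R(\delta)$ is nondecreasing in $R$, with a positive limit. By concavity,
\[
0\le\varphi_R(1)-\varphi_R(\delta)\le\frac{\varphi_{R+1}(\delta)-\varphi_R(\delta)}{\varphi_1(\delta)-\delta}\longrightarrow0 .
\]
Since $F_R(y)\le F_R(1)\downarrow x(\T)$, the first two claims follow. In (H), $x\le\theta\sum_ix_i$ gives $\E x\le\theta\nu\,\E x$ with $\theta\nu<1$.
\end{proof}

\subsection{Disagreement clusters}

Let $\sigma,\sigma'$ be independent with law $\mu$, with total spins $S,S'$. Independently declare each edge $uv$ with $\sigma_u=\sigma_v\ne\sigma'_u=\sigma'_v$ to be \emph{active} with probability $p_*=1-\e^{-4\beta}$. Denote the joint law by $\bP$. The \emph{disagreement clusters} are the components of $\{v:\sigma_v\ne\sigma'_v\}$ formed by the active edges. We write $\cC_v$ for the cluster of $v$, which is empty if $\sigma_v=\sigma_v'$.

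Given $\sigma+\sigma'$, the variables $(\sigma_v-\sigma'_v)/2$ form an Ising model on the disagreement set, with coupling $2\beta$ and zero field. The active edges are its Edwards--Sokal bonds. Hence, given $\sigma+\sigma'$ and the active edges, the signs of $\sigma-\sigma'$ on the clusters are independent and uniform.

Call a subtree $A$ of $G$, with $|A|$ vertices, active if $\sigma\neq\sigma'$ on its vertices and all its edges are active. Then
\begin{equation}\label{two-point}
\Cov_\mu(\sigma_u,\sigma_v)=2\bP(u\in\cC_v),\qquad
\bP(A\text{ active})=2p_*^{|A|-1}\mu(\sigma_A\equiv+)\,\mu(\sigma_A\equiv-).
\end{equation}
These identities hold for arbitrary vertex-dependent fields. They also hold for the plus state on a tree, whose marginal on a finite subtree is an Ising measure. In particular, $\chi=2\E|\cC_o|$ for the cluster of the root of $\T_D$.

The low-temperature input is the following proposition, which is proved in Section~\ref{sec-low}.

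\begin{proposition}[Concentration and cluster moments in one phase]\label{prop-low}
Assume {\rm(L)}.
\begin{itemize}
\item[(i)] For every $\vep>0$ there is $c>0$ such that $P_N\big(\big||S|/N-M\big|>\vep\big)\le\e^{-c\sqrt N}$.
\item[(ii)] There is $\vep_*>0$ such that, for every integer $r\ge1$,
\[
\sup_N\max_{v\in[N]}Q\,\bE\big[|\cC_v|^r\,\one\{S,S'\ge(M-\vep_*)N\}\big]<\infty .
\]
\end{itemize}
\end{proposition}

In (F) and (H), put $\hmu=\mu$, $\hP=\bP$ and $\vep_G=0$. In (L), let $\hmu$ be the law of $\sigma$ after all spins have been reversed if $S<0$, and put
\[
\hP=\bP(\,\cdot\mid S+S'\ge MN),\qquad
\vep_G=\mu\big(\big||S|/N-M\big|>\min\{\vep_*,M/4\}\big).
\]
In every regime, $S$ has the same law under $\hmu$ as $\hS_N$ has under $\mu$, and $Q(\vep_G)\le\e^{-c\sqrt N}$.

In (L), the events $\{S+S'\ge MN\}$ and $\{S,S'>0\}$ coincide outside a set of $\bP$-probability at most $2\vep_G$. Thus the spin marginal of $\hP$ is within total variation distance $C\vep_G$ of $\hmu\otimes\hmu$, and Proposition~\ref{prop-low}(ii) gives
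\begin{equation}\label{third}
\sup_N\max_vQ\,\hE|\cC_v|^3<\infty\qquad\text{in (L)}.
\end{equation}

The cluster signs remain independent and uniform under $\hP$, because the conditioning only involves $\sigma+\sigma'$. Let $g$ depend on the spins in a set $W$, and let $U\subseteq[N]$. In $\frac12\hE[(g(\sigma)-g(\sigma'))\sum_{u\in U}(\sigma_u-\sigma'_u)]$, the clusters that avoid $W$ contribute zero. Therefore
\begin{equation}\label{cov-bound}
\Big|\Cov_{\hmu}\Big(g,\sum_{u\in U}\sigma_u\Big)\Big|
\le C\|g\|_\infty\Big(\sum_{v\in W}\hE|\cC_v\cap U|+N\vep_G\Big).
\end{equation}

\subsection{Local limit and cluster sizes}

Choose a fixed number of independent uniform vertices or edges. Couple their neighborhoods with the limiting trees so that, for each fixed radius, they agree with probability tending to one. Unless stated otherwise, $V$ denotes a uniform vertex.

\begin{lemma}[Local convergence to the plus state]\label{lem-local}
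In each regime, and for each fixed radius, the total variation distance between the marginal of $\hmu$ on these neighborhoods and the marginal of the product of the plus states of the trees tends to zero in probability.
\end{lemma}

\begin{proof}
Let $m_R^+(v)$ and $m_R^{\rm f}(v)$ be the magnetizations at $v$ in $\Lambda_R(v)$ with plus and free boundary conditions. We have $Q\hmu(\sigma_V)\to M$. In (F) this follows from $m_R^{\rm f}(v)\le\mu(\sigma_v)\le m_R^+(v)$ and Lemma~\ref{lem-tree}. In (H) both sides are zero, and in (L) it follows from Proposition~\ref{prop-low}(i).

On a set $W$ of $o(N)$ vertices, $\hmu$ is within total variation distance $C\vep_G$ of a measure that is stochastically dominated by the plus measure on $W$. In (L), take $\mu(\,\cdot\mid\sum_{u\notin W}\sigma_u>0)$, and otherwise take $\mu$. So the negative part of $\gamma_R(v)=m_R^+(v)-\hmu(\sigma_v)$ at $v=V$ tends to zero in mean. Since the mean of $\gamma_R(V)$ vanishes as $N\to\infty$ and then $R\to\infty$, so does $Q|\gamma_R(V)|$.

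Let $W$ be the union of the chosen neighborhoods. For each $L$, a given vertex lies in boundedly many neighborhoods of the given radius in which all degrees are at most $L$. Hence $\sum_{v\in W}|\gamma_R(v)|\to0$ in probability, in the same double limit. By a monotone coupling, this sum bounds, up to $o(1)$, the distance on $W$ between $\hmu$ and the plus measure on $\bigcup_{v\in W}\Lambda_R(v)$. The latter converges on $W$ to the product of the plus states.
\end{proof}

\noindent
In (F) this proof does not use Proposition~\ref{prop-low}. Only that case is needed in Section~\ref{sec-low}.

\begin{lemma}[Cluster sizes]\label{lem-clusters}
Put $Y(v)=\hE|\cC_v|$ and $Y_R(v)=\hE|\cC_v\setminus\Lambda_R(v)|$.
\begin{itemize}
\item[(i)] In each regime, $|\cC_V|$ is uniformly integrable under $Q\hP$. Moreover, $\chi$ and $\E\dot x(\T)$ are finite.
\item[(ii)] In {\rm(F)} and {\rm(L)}, $\sup_N\max_vQ(Y(v)^3)<\infty$, and $\lim_R\limsup_NQ(Y_R(V))=0$ when $V$ is a uniform vertex or the vertex of a uniform half-edge.
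\end{itemize}
\end{lemma}

\begin{proof}
In (L), uniform integrability and (ii) follow from \eqref{third}, since a cluster that leaves $\Lambda_R(v)$ has more than $R$ vertices.

In (F), change the field on a set $U$ from $B$ to $h\in[0,B]$. By GHS the magnetization at $v$ is concave in $h$. So $B\sum_{u\in U}\Cov_\mu(\sigma_u,\sigma_v)$ is at most its increment between $h=0$ and $h=B$. With \eqref{two-point} and GKS this gives
\[
Y(v)\le\frac1{2B},\qquad Y_R(v)\le\frac{m_R^+(v)-m_R^{\rm f}(v)}{2B}.
\]
Now (ii) follows from Lemma~\ref{lem-tree}. Uniform integrability follows from
\[
\bE\big[|\cC_v|\one\{|\cC_v|>2k\}\big]\le2Y_R(v)+(2B)^{-1}\one\{|\Lambda_R(v)|>k\}.
\]

In (H) we use two known bounds. First, $\mu(\sigma_u\sigma_v)\le\sum_\gamma\theta^{|\gamma|}$, where the sum is over self-avoiding paths from $u$ to $v$ \cite{Fis}. Second, the expected number of oriented self-avoiding paths of length $j\ge1$ in $G$ is at most $\ell\nu_N^{j-1}$ \cite[Lemma 5.1]{J1}. Hence
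\[
\limsup_N\,2Q\bE|\cC_V|\le1+\frac{\theta\,\E D}{1-\theta\nu}=\chi=2\E|\cC_o|,
\]
where the first equality holds because $x=0$, so that spins at distance $j$ in the tree have covariance $\theta^j$. By Lemma~\ref{lem-local}, $|\cC_V|$ converges in law to $|\cC_o|$. So the means converge, and uniform integrability follows.

In each regime, Fatou's lemma now gives $\chi<\infty$. On the event $\{D=d\}$ we have $x(\T_D)\le\tanh(B+d\beta)$, so \eqref{rec} gives $\E\dot x(\T)\le C\chi$.
\end{proof}

\subsection{Random quenched CLT: Proof of Theorem~\ref{thm-rq}}

Fix $k$. By Lemma~\ref{lem-local} with one and with two uniform vertices, the average $N^{-1}\sum_v|\cC_v|\one\{|\cC_v|\le k\}$ converges in $L^2(Q\hP)$ to $\E[|\cC_o|\one\{|\cC_o|\le k\}]$. Together with Lemma~\ref{lem-clusters}(i), this gives
\[
\frac1N\sum_{\cC}|\cC|^2=\frac1N\sum_v|\cC_v|\longrightarrow\frac\chi2
\qquad\text{and}\qquad\frac1N\max_{\cC}|\cC|^2\longrightarrow0\qquad\text{in }L^1(Q\hP).
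\]
Since $S-S'=2\sum_{\cC}\pm|\cC|$ with independent signs, we obtain for every $t\in\mathbb R$ that
\[
\frac1N\Var_{\hmu}(S)\longrightarrow\chi
\qquad\text{and}\qquad
\big|\hmu(\e^{itS/\sqrt N})\big|^2\longrightarrow\e^{-\chi t^2}\qquad\text{in }L^1(Q).
\]

Realize all the graphs on one probability space. Every subsequence has a further subsequence along which these limits hold almost surely, for all rational $t$. Along it, the laws of $(S-\hmu(S))/\sqrt N$ have bounded variance. Any limit point $X$ has mean zero, and $X-X'$ has law $\mathcal N(0,2\chi)$ for an independent copy $X'$. By Cram\'er's theorem, independent summands of a normal variable are normal. So $X$ has law $\mathcal N(0,\chi)$. Finally, $\chi\ge\E[1-x(\T_D)^2]>0$. \qed

\section{Proofs of averaged quenched results}\label{sec-aq}

Put $f(G)=\mu(\hS_N)=\hmu(S)$. In (H) we have $f=0$, and $\Xi=0$ by Lemma~\ref{lem-tree}, so everything follows from Theorem~\ref{thm-rq}. We therefore assume (F) or (L).

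\subsection{The effect of a switching}

List the half-edges in uniformly random order $z_1,\dots,z_\ell$, and let the $k$th edge of $G$ be $\{z_{2k-1},z_{2k}\}$. Put $\mathcal F_k=\sigma(z_1,\dots,z_{2k})$. For $k<n$, let $G^{(k)}$ be the graph obtained by exchanging $z_{2k}$ and $z_{2k+1}$, and put $\nabla_k=f(G)-f(G^{(k)})$. The martingale increments of $f$ satisfy $\Delta_n=0$ and
\begin{equation}\label{mart}
\Delta_k:=Q(f\mid\mathcal F_k)-Q(f\mid\mathcal F_{k-1})=\frac{\ell-2k}{\ell-2k+1}\,Q(\nabla_k\mid\mathcal F_k).
\end{equation}
Indeed, exchange $z_{2k}$ with $z_j$, for $j$ uniform in $\{2k,\dots,\ell\}$. Given $\mathcal F_k$, the result is a uniform completion of the first $k-1$ edges, and all $j>2k$ contribute equally. The identity \eqref{mart} holds for any function of $G$.

Couple the neighborhoods behind $z_{2k-1},\dots,z_{2k+2}$ with $\T_1,\dots,\T_4$, as in Lemma~\ref{lem-local}. Their joint law with $\nabla_k$ does not depend on $k$.

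\begin{lemma}[Limit of the switching increment]\label{lem-switch}
The variables $\nabla_k$ are bounded in $L^3$. Moreover, $\Xi\in L^3$ and $\nabla_k-\Xi\to0$ in $L^2$.
\end{lemma}

\begin{proof}
Write $\sigma_1,\dots,\sigma_4$ for the spins at the four half-edges, and put
\[
g=\exp\big(\beta(\sigma_1\sigma_3+\sigma_2\sigma_4-\sigma_1\sigma_2-\sigma_3\sigma_4)\big).
\]
Since $g$ is even, $\nabla_k=-\Cov_{\hmu}(g,S)/\hmu(g)$ in both regimes. The $L^3$ bound follows from \eqref{cov-bound} and Lemma~\ref{lem-clusters}(ii). The same results show that the spins at distance more than $R$ from the four vertices make a contribution that vanishes in $L^1$ as $N\to\infty$ and then $R\to\infty$.

By Lemma~\ref{lem-local}, the contribution of the other spins converges in probability to the corresponding quantity on the trees. Joining the roots of $\T_i$ and $\T_j$ raises the magnetization at $v\in\T_i$ by
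\[
\frac{\theta x_j\Cov_{\mu^+_{\T_i}}(\sigma_o,\sigma_v)}{1+\theta x_ix_j}.
\]
Hence that quantity is $\Xi$, with the sum defining each $\dot x_i$ restricted to generations $0,\dots,R$. Letting $R\to\infty$ gives $\nabla_k-\Xi\to0$ in probability. The $L^3$ bound gives the rest.
\end{proof}

\subsection{Averaged quenched CLT: Proof of Theorem~\ref{thm-aq}}

We first show that
\begin{equation}\label{qv}
\frac1N\sum_{k=1}^n\Delta_k^2\longrightarrow\sigma_G^2\qquad\text{in }L^1(Q).
\end{equation}
Fix $\vep>0$. Choose a bounded function $\Xi'$ of finitely many generations of $\T_1,\dots,\T_4$ with $\|\Xi-\Xi'\|_2\le\vep$. Write $\Xi'_k(G)$ for its value on the neighborhoods behind $z_{2k-1},\dots,z_{2k+2}$, or zero if these are not disjoint trees.

We have $\E[\Xi'\mid\cR_t]=\psi(\cR_t)$, where $\psi$ is the mean of $\Xi'$ when independent copies of $\T$ are attached in place of all missing children. The function $\psi$ is bounded, depends on finitely many generations, and does not depend on $t$. Let $\psi_k$ be its value on the neighborhoods of $z_{2k-1}$ and $z_{2k}$ in the graph of the first $k-1$ edges, marked with the full degrees. Again we take zero if these are not disjoint trees.

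Let $k/n\to t\in(0,1)$, and let $G,G'$ be conditionally independent completions of the list given $\mathcal F_k$. Explore the neighborhoods that determine $\Xi'_k(G)$ and $\Xi'_k(G')$. A newly examined half-edge belongs to one of the first $k$ edges with probability $t+o(1)$. In that case it has the same partner in both graphs, and otherwise it has two asymptotically independent partners. With high probability each partner lies on a new vertex, whose number of further half-edges has asymptotic law $\rho$. Thus the two quadruples of neighborhoods converge to two copies of $(\T_1,\dots,\T_4)$ that share $\cR_t$ and are conditionally independent given it. Consequently
\[
Q\Big[\big(Q(\Xi'_k\mid\mathcal F_k)-\psi_k\big)^2\Big]
=Q\big[(\Xi'_k(G)-\psi_k)(\Xi'_k(G')-\psi_k)\big]\longrightarrow0 .
\]
By \eqref{mart} and Lemma~\ref{lem-switch}, $\limsup_N\|\Delta_k-\psi_k\|_2\le\vep$.

If also $j/n\to s\neq t$, the same exploration shows that $(\psi_j,\psi_k)$ converges in law to independent copies of $\psi(\cR_s)$ and $\psi(\cR_t)$. Hence $n^{-1}\sum_k\psi_k^2\to\int_0^1\E[\psi(\cR_t)^2]\,dt$ in $L^2$. Since the $\Delta_k$ are bounded in $L^3$ and $n/N\to\E D/2$, letting $\vep\downarrow0$ proves \eqref{qv}.

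The $L^3$ bound also gives $Q(\max_k\Delta_k^2)/N\to0$. This and \eqref{qv} are the hypotheses of the martingale CLT \cite[Theorem 3.2]{HH}, which yields \eqref{clt-graph}. Taking means in \eqref{qv} gives $\Var_Q(f)/N\to\sigma_G^2$. Finally, by Theorem~\ref{thm-rq},
\[
P_N\big(\e^{it(\hS_N-Qf)/\sqrt N}\big)
=Q\Big(\e^{it(f-Qf)/\sqrt N}\,\mu\big(\e^{it(\hS_N-f)/\sqrt N}\big)\Big)
\longrightarrow\e^{-(\sigma_G^2+\chi)t^2/2}.
\]
This is \eqref{clt-aq}, and its variance converges by the law of total variance. \qed

\subsection{Positivity of the graph variance: Proof of Theorem~\ref{thm-pos}}

If $D$ is constant, then $\T$ is deterministic and $\Xi=0$. Suppose now that $D$ is not constant and that $\sigma_G^2=0$. We derive a contradiction in three steps.

As $t\uparrow1$, $\E[\Xi\mid\cR_t]\to\E[\Xi\mid\T_1,\T_2]$ in $L^2$. This is clear for bounded functions of finitely many generations, and follows for $\Xi$ by approximation. Hence $\E[\Xi\mid\T_1,\T_2]=0$. The variable $\Phi_{12}\le\dot x_1+\dot x_2$ is integrable, so this says that $\Phi_{12}=h(\T_1)+h(\T_2)$ for some function $h$. Therefore $\Xi=0$ almost surely.

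Let $\Sigma$ be the support of $(x(\T),\dot x(\T))$ in $[0,1)\times[0,\infty)$, and let $\Sigma_1$ be its projection on the first coordinate. By continuity, $\Xi$ vanishes on $\Sigma^4$, and $\Sigma$ is closed under \eqref{rec} with $k$ children whenever $\rho_k>0$. Fix $k>k'$ with $\rho_k\rho_{k'}>0$. In (L) we can and do take $k\ge2$, since $\nu>1$.

\paragraph{Step 1: $\Sigma_1$ is infinite.}
By Lemma~\ref{lem-tree}, $\Sigma_1$ contains some $y>0$. It then contains two distinct positive points. If $B>0$ or $k'\ge1$, take $\tanh(B+k\xi(y))$ and $\tanh(B+k'\xi(y))$. Otherwise $0\in\Sigma_1$, and we take $\tanh\xi(y)$ and $\tanh2\xi(y)$.

The map $y\mapsto\tanh(B+k\xi(y))$ preserves $\Sigma_1$, and is strictly increasing and concave. It is positive at zero in (F) and strictly concave in (L), so it has at most one positive fixed point. One of the two points therefore has an infinite orbit.

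\paragraph{Step 2: $\dot y=a_0(1+\theta y^2)$ for all $(y,\dot y)\in\Sigma$.}
Fix $(x_1,\dot x_1)$ and $(x_4,\dot x_4)$ in $\Sigma$ with $x_1\ne x_4$. Since $\Phi_{12}-\Phi_{24}=\Phi_{13}-\Phi_{34}$, the expression
\[
\frac{\dot x_1y+x_1\dot y}{1+\theta x_1y}-\frac{\dot x_4y+x_4\dot y}{1+\theta x_4y}
\]
is constant on $\Sigma$. After clearing denominators, the coefficient of $\dot y$ is $x_1-x_4$. So $\dot y=a_0+a_1y+a_2y^2$ on $\Sigma$, for some constants $a_i$.

With this substitution $\Xi$ is a rational function of four variables that vanishes on $\Sigma_1^4$. By Step 1 it vanishes identically. Setting the last two variables to zero gives the polynomial identity
\[
a_0(x_1+x_2)+2a_1x_1x_2+a_2x_1x_2(x_1+x_2)=a_0(x_1+x_2)(1+\theta x_1x_2).
\]
Thus $a_1=0$ and $a_2=\theta a_0$.

\paragraph{Step 3: this relation contradicts the recursion.}
Insert it into \eqref{rec}, with $x_1,\dots,x_k\in\Sigma_1$ and $u_i=\xi(x_i)$. We obtain
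\[
a_0\Big[1+(1+\theta)\sinh^2\Big(B+\sum_{i=1}^ku_i\Big)\Big]=1+a_0\sum_{i=1}^k\big[\theta+(1+\theta)\sinh^2u_i\big].
\]
Hence $a_0\ne0$, and $\sinh^2(B+\sum_iu_i)-\sum_i\sinh^2u_i$ is constant on $\xi(\Sigma_1)^k$. Fix positive $u_2,\dots,u_k$. Then $B+u_2+\dots+u_k>0$ in both regimes, so this function is strictly increasing in $u_1\ge0$. This is a contradiction. \qed

\subsection{Simple graphs: Proof of Corollary~\ref{cor-simple}}

Under (a)--(c), the uniform simple graph $\widetilde G$ is distributed as $G$ conditioned on an event whose probability is bounded below (see \cite{J2}). This transfers Theorem~\ref{thm-rq}, and also the uniform integrability of $(f-Qf)^2/N$.

Condition (c) gives $\sum_vd_v^2=O(N)$ and $\max_vd_v=o(\sqrt N)$. Under these assumptions, Janson \cite[Theorems 2.1 and 3.2]{J2} couples $G$ and $\widetilde G$ so that, with high probability, they differ by a tight number $J$ of switchings. Apply \eqref{cov-bound} with $g$ equal to the ratio of the two Boltzmann weights. This gives
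\[
|f(\widetilde G)-f(G)|\le C^J\big(\max_vY(v)+N\vep_G\big),
\]
which is $O(N^{1/3})$ in probability by Lemma~\ref{lem-clusters}(ii). So $(f(\widetilde G)-Qf)/\sqrt N\convd\mathcal N(0,\sigma_G^2)$. By uniform integrability its mean tends to zero and its variance tends to $\sigma_G^2$. The proof ends as that of Theorem~\ref{thm-aq}. \qed

\section{Proofs for the low-temperature region}\label{sec-low}

In this section we assume (L) and prove Proposition~\ref{prop-low}.

The random-cluster measure $\phi_G$ gives a set $\omega$ of open edges a weight proportional to $(\e^{2\beta}-1)^{|\omega|}2^{\#\text{components}}$. We reserve the word \emph{component} for this model, and use the following facts \cite[Chapters 1 and 3]{Gri}. Giving independent uniform signs to the components produces $\mu$. Given the spins, edges with equal end spins are closed independently with probability $\e^{-2\beta}$, and all other edges are closed. The law of any set of edges increases stochastically when other edges are added or opened, or when vertices are wired together. Adding an edge multiplies the normalizing constant by a factor in $[1,\e^{2\beta}]$.

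\subsection{A macroscopic component}

\begin{lemma}[Exponential estimates]\label{lem-good}
For every $\vep>0$ there is $c>0$ such that
\begin{equation}\label{upper-tail}
P_N\big(S\ge(M+\vep)N\big)\le\e^{-cN}.
\end{equation}
Moreover, there are $\delta,\vep_*,c>0$ and sets $\cG_N$ of graphs with $Q(\cG_N^c)\le\e^{-cN}$ such that:
\begin{itemize}
\item[(i)] every vertex set of total degree at least $\delta\ell$ has at least $\vep_*N$ elements;
\item[(ii)] $\mu(S\ge(M+\vep_*)N)\le\e^{-cN}$ for $G\in\cG_N$;
\item[(iii)] if $G'$ is obtained from $G\in\cG_N$ by deleting at most $cN$ edges, then with $\phi_{G'}$-probability at least $1-\e^{-cN}$ some component carries at least $\delta\ell$ half-edges of closed edges of $G'$.
\end{itemize}
\end{lemma}

\begin{proof}
A switching changes $\log Z_G$ by at most $4\beta$. By \eqref{mart} and the Azuma--Hoeffding inequality, deviations of $\log Z_G$ of order $N$ from its mean have exponentially small probability.

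Choose $h>0$ such that the magnetization at field $h$ is below $M+\vep/4$. By convexity in the field and Lemma~\ref{lem-local} in (F),
\[
Q\log\frac{Z_G(\beta,h)}{Z_G(\beta,0)}\le h(M+\vep/4)N.
\]
Since $\mu(S\ge(M+\vep)N)\le\e^{-h(M+\vep)N}Z_G(\beta,h)/Z_G(\beta,0)$, concentration gives \eqref{upper-tail}.

Next we bound the pressure from below. At inverse temperature $\beta'$ and field $h>0$, Lemma~\ref{lem-local} shows that the mean of $\sigma_u\sigma_v$ on a uniform edge converges to
\[
\E\frac{\tanh\beta'+x_1x_2}{1+x_1x_2\tanh\beta'}\ge\tanh\beta'+\frac{(\E x_1)^2}{2\cosh^2\beta'}.
\]
Here $\E x_1$ is at least its value in zero field, which is positive for $\beta'>\beta_c$. Integrate over $\beta'\in(0,\beta)$, and let $h\downarrow0$ using $|\log Z_G(\beta,h)-\log Z_G(\beta,0)|\le hN$. With concentration, this gives $c_0>0$ such that, outside an event of exponentially small probability,
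\begin{equation}\label{gap}
Z_G(\beta,0)\ge2^N(\cosh\beta)^n\e^{c_0N}.
\end{equation}

Put $s(\sigma)=\ell^{-1}\sum_vd_v\sigma_v$. For fixed $\sigma$, the spins at $z_1,\dots,z_\ell$ are distributed as i.i.d.\ signs with mean $s(\sigma)$, conditioned on an event of probability at least $1/(\ell+1)$. Hence
\[
Q\big(\e^{\beta\sum_{uv\in E(G)}\sigma_u\sigma_v}\big)\le(\ell+1)(\cosh\beta)^n\big(1+\theta s(\sigma)^2\big)^n .
\]
By Markov's inequality and \eqref{gap}, there are $\vep_0,c_1>0$ such that, outside an event of exponentially small probability,
\begin{equation}\label{magnetized}
\mu(|s(\sigma)|\le\vep_0)\le\e^{-c_1N}.
\end{equation}
Put $\vep_1=\e^{-2\beta}\vep_0/2$ and $\delta=\vep_1^2/2$. Choose $\vep_*$ satisfying (i), which is possible by Condition~\ref{cond}(a),(b). Let $\cG_N$ be the set of graphs satisfying \eqref{magnetized} and (ii). For small $c$ it has the required probability, by \eqref{upper-tail}.

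It remains to prove (iii). For small $c$, \eqref{magnetized} holds for $G'$ with $c_1/2$ in place of $c_1$. Let $X$ be the sum of $\sigma_u+\sigma_v$ over the closed edges $uv$ of $G'$. Given $\sigma$, it is a sum of independent bounded variables with total mean $\e^{-2\beta}\sum_{uv\in E(G')}(\sigma_u+\sigma_v)$. By Hoeffding's inequality, $|X|<\vep_1\ell$ has exponentially small probability.

On the other hand, suppose that every component of $\omega$ carries fewer than $\delta\ell$ half-edges of closed edges. Then the conditional second moment of $X$ given $\omega$ is at most $\delta\ell^2$, so $|X|<\vep_1\ell$ has conditional probability at least $1/2$. Such $\omega$ are therefore exponentially unlikely.
\end{proof}

\subsection{Comparison with independent trees}

A \emph{forest} $A$ is a nonempty set of vertices together with a partial pairing of their half-edges that creates no cycle. Let $k(A)=\sum_{v\in A}d_v$, and let $\partial A$ be the set of unpaired half-edges at the vertices of $A$. For $y\in[0,1]^{\partial A}$, let $\mu_A^y$ be the Ising measure on $A$ in which each $z\in\partial A$ adds the field $\xi(y_z)$ at its vertex. For each tree $A_i$ of the forest, put $H_i(y)=\sum_{z\in\partial A_i}\xi(y_z)$. If $A\subseteq G$, let $\phi_G^A$ be $\phi_G$ conditioned on all edges of $A$ being open.

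\begin{lemma}[Upper and lower effective fields]\label{lem-compare}
Fix $\eta>0$ and a sequence $k_N=o(N)$. For all large $N$ and every forest $A$ with $k=k(A)\le k_N$, one can construct on a common probability space
\begin{itemize}
\item a graph $G$ with law $Q(\,\cdot\mid A\subseteq G)$, and $\omega$ with conditional law $\phi_G^A$ given $G$;
\item a vector $x=(x_z)_{z\in\partial A}$ of independent copies of $x(\T)$, and random vectors $a,b\in[0,1]^{\partial A}$;
\item indicators $I_i$ which, given $(G,x,a,b)$, are independent with means $\tanh H_i(a)$,
\end{itemize}
in such a way that the probability that $G\in\cG_N$ and one of the following fails is at most $\e^{-5k}$:
\begin{itemize}
\item[(i)] $\|a-x\|_1+\|b-x\|_1\le\eta k$;
\item[(ii)] $\mu(\sigma_A\equiv+)\le\mu_A^b(\sigma_A\equiv+)$;
\item[(iii)] the trees $A_i$ with $I_i=1$ all lie in one component of $\omega$ with at least $\vep_*N$ vertices.
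\end{itemize}
\end{lemma}

\begin{proof}
Put $\delta_1=\e^{-4\beta}\delta/2$, $t=40/\eta$ and $\kappa=\e^{-2t}$. By Lemma~\ref{lem-tree}, choose $R\geq1$ such that, for i.i.d.\ Bernoulli$(\delta_1)$ boundary values $\zeta$,
\begin{equation}\label{choice-R}
\E\big[|F_R(\zeta)-x(\T)|+|F_R(1)-x(\T)|\big]\le\kappa .
\end{equation}
Then choose $L$ such that generations $0,\dots,R$ of $\T$ contain more than $L$ vertices with probability at most $\kappa/2$.

\paragraph{Step 1: exploring from $\partial A$.}
Call a vertex \emph{used} if it belongs to $A$ or has been reached during this step. Treat the half-edges $z\in\partial A$ in turn, skipping those that are already paired. Starting with the partner of $z$, reveal generations $0,\dots,R-1$ of the neighborhood behind $z$. The remaining half-edges of generation $R-1$ are called \emph{terminal}, and they represent generation $R$. Stop at once if a used vertex is hit, or if the number of vertices and of half-edges still to be followed exceeds $L$.

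At most $(L+2)k=o(N)$ vertices are ever used, so their total degree is $o(N)$. Uniformly in the past, each of the finitely many trees of size at most $L$ therefore appears with its Galton--Watson probability, up to $o(1)$. Using extra randomness, we can thus draw i.i.d.\ copies $\T_z$ of $\T$ such that the exploration from $z$ reproduces generations $0,\dots,R$ of $\T_z$, except with conditional probability at most $\kappa$. Put $x_z=x(\T_z)$.

In the exceptional case we record a \emph{failure} and call $z$ \emph{spoiled}. If the failed exploration hit another $z'\in\partial A$, or a terminal half-edge behind $z'$, then $z'$ is spoiled too.

\paragraph{Step 2: attaching the terminal half-edges.}
Given Step 1, the unrevealed half-edges are paired uniformly. Let $G'$ consist of the edges of $G$ between unused vertices, so that $o(N)$ edges are deleted. Let $\omega'$ have law $\phi_{G'}$, and reveal only its open edges.

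Suppose that some component $\cK$ of $\omega'$ carries at least $\delta\ell$ half-edges that are still unrevealed. By Lemma~\ref{lem-good}(iii), the probability that $G\in\cG_N$ and there is no such component is at most $\e^{-cN}$. If there is none, we declare every $z$ spoiled.

Given what has been revealed, a pairing of the remaining half-edges has probability inversely proportional to the normalizing constant of $\phi_{G'}$. A switching removes at most two edges of $G'$ and adds at most two, so it changes this probability by a factor at most $\e^{4\beta}$.

Now reveal the partners of the terminal half-edges behind the unspoiled $z$, one at a time. There are at most $Lk$ of them. At each stage, any two possible partners have conditional probabilities within a factor $\e^{4\beta}$ of each other. So the partner lies on $\cK$ with conditional probability at least $\delta_1$, and on a used vertex with conditional probability $o(1)$. In the latter case we record a failure, and spoil the at most two elements of $\partial A$ involved.

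By thinning, we obtain i.i.d.\ Bernoulli$(\delta_1)$ variables $\zeta$ on generation $R$ of all the trees $\T_z$, independent of these trees, with the following property: if $z$ is unspoiled, then every terminal half-edge behind $z$ with $\zeta=1$ is joined to $\cK$. Where no partner is revealed, $\zeta$ is drawn independently. Finally, reveal the rest of $G$ and put
\[
(a_z,b_z)=
\begin{cases}
\big(F_R(\zeta),F_R(1)\big)\text{ computed on }\T_z,&z\text{ unspoiled},\\
(0,1),&z\text{ spoiled}.
\end{cases}
\]

\paragraph{Step 3: proof of (i).}
Let $J$ be the number of failures, and let $\vep_z\in[0,2]$ be the quantity inside the expectation in \eqref{choice-R}, computed on $\T_z$. If $\cK$ exists, the left-hand side of (i) is at most $2J+\sum_z\vep_z$. We have
\[
\E\,\e^{tJ}\le(1+\kappa\e^t)^k(1+o(1))^{Lk}\le3^k,\qquad
\E\,\e^{t\sum_z\vep_z}\le(1+\kappa\e^{2t})^k=2^k .
\]
So the probability that $G\in\cG_N$ and either $\cK$ does not exist or (i) fails is at most
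\[
3^k\e^{-10k}+2^k\e^{-20k}+\e^{-cN}\le\e^{-5k}.
\]

\paragraph{Step 4: proof of (ii) and (iii).}
Let $A'$ be the union of $A$ and the explored trees behind the unspoiled $z$, including the edges at these $z$. For each edge $uv\notin A'$, replace the weight $\e^{\beta\sigma_u\sigma_v}$ by $\e^{\beta(\sigma_u+\sigma_v)}$. Since $\sigma_u+\sigma_v-\sigma_u\sigma_v$ is increasing, FKG shows that the measure increases stochastically. The new measure has marginal $\mu_A^b$ on $A$, which proves (ii).

The marginal of $\phi_G^A$ on $G'$ dominates $\phi_{G'}$. We may therefore sample $\omega$ on $G'$ so that it contains $\omega'$. Then $\cK$ is connected in $\omega$. Consider the graph formed by $A'$ and its terminal edges with $\zeta=1$, in which $\cK$ and each $A_i$ are contracted to single vertices. Conditionally on everything sampled so far, the rest of $\omega$ dominates the random-cluster measure on this graph. Couple the two monotonically, and let $I_i$ indicate that $A_i$ is connected to $\cK$ in the smaller configuration.

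The pieces of this graph belonging to different $A_i$ share only the vertex $\cK$, so the $I_i$ are conditionally independent. The mean of $I_i$ is the magnetization at the vertex $A_i$ when the spin of $\cK$ is $+1$. By \eqref{rec} this is $\tanh H_i(a)$. Since $|\cK|\ge\vep_*N$ by Lemma~\ref{lem-good}(i), we obtain (iii).
\end{proof}

\subsection{Law of large numbers: Proof of Proposition~\ref{prop-low}(i)}

Fix $\vep<M/6$. Put $m(d)=\E[x(\T_D)\mid D=d]=\E\tanh\sum_{i\le d}\xi(x_i)$, where the last expression defines $m(d)$ for all $d$. Choose $L$ with $\E[m(D)\one\{D\le L\}]>M-\vep$.

Sample $j=\lceil\sqrt N\rceil$ distinct uniform vertices, independently of $G$ and of $\omega\sim\phi_G$. Let $A$ be the edgeless forest of those with degree at most $L$. By Hoeffding's inequality, $\sum_{v\in A}m(d_v)\ge(M-2\vep)j$ except with probability $\e^{-cj}$. In that case $Mj/2\le k(A)\le Lj$.

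Given such a sample, apply Lemma~\ref{lem-compare} with $\eta=\vep/(L\max\xi')$. Using Hoeffding's inequality twice more, we find that, except with probability $\e^{-cj}$,
\[
\sum_i\tanh H_i(x)\ge(M-3\vep)j,\qquad\sum_i\tanh H_i(a)\ge(M-4\vep)j,\qquad\sum_iI_i\ge(M-5\vep)j,
\]
and one component of $\omega$ contains at least $(M-5\vep)j$ sampled vertices. Given $\omega$, the probability that some component of size at most $(M-6\vep)N$ contains this many is at most $N\e^{-2\vep^2j}$. So the largest component has more than $(M-6\vep)N$ vertices, except with probability $\e^{-c\sqrt N}$.

Let $X$ be the total spin of the other components. Given $\omega$, it is symmetric and independent of the sign of the largest one. Hence the probability that the largest component has this size and $|X|\ge7\vep N$ is at most $4P_N(S\ge(M+\vep)N)$. By \eqref{upper-tail}, we conclude that $M-13\vep\le|S|/N\le M+\vep$ except with probability $\e^{-c\sqrt N}$. \qed

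\subsection{Summing over trees}

Fix $r\geq1$, and put $k_N=\max_vd_v+\lceil\sqrt N\rceil=o(N)$. Let $\mathcal A_v$ be the set of trees $A$ with $k(A)\le k_N$ that are unions of at most $r$ paths starting at $v$. With $x$ as in Lemma~\ref{lem-compare}, define
\[
w(A)=p_*^{|A|-1}\,\E\big[\mu_A^x(\sigma_A\equiv+)\,\mu_A^x(\sigma_A\equiv-)\big].
\]

\begin{lemma}[Summability of the tree weights]\label{lem-sum}
There are $\eta_0>0$ and $C<\infty$ such that, for all large $N$ and all $v$ and $k$,
\[
\sum_{A\in\mathcal A_v:\,k(A)=k}Q(A\subseteq G)\le\e^{3k},\qquad
\sum_{A\in\mathcal A_v}Q(A\subseteq G)\,\e^{\eta_0k(A)}w(A)\le C .
\]
\end{lemma}

\begin{proof}
Orient $A$ away from $v$. Its \emph{shape} records, in breadth-first order, the degree of each vertex and which of its half-edges, other than the incoming one, lead to children. Given the shape, the incoming half-edge of a vertex of degree $d$ can be chosen in at most $\ell\rho^{(N)}_{d-1}$ ways. Also $Q(A\subseteq G)\le(\ell-k_N)^{-(|A|-1)}$. So the trees of a given shape have total probability at most
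\begin{equation}\label{shape}
(1+o(1))^{k(A)}\prod_{u\in A\setminus\{v\}}\rho^{(N)}_{d_u-1}.
\end{equation}
There are at most $4^k$ shapes of total degree $k$, which proves the first bound.

For the second, put $C_0=\e^{4\beta}$. Deleting an edge of $A$, or adding one field $\xi(x_z)$, changes the product $\mu_A^x(\sigma_A\equiv+)\mu_A^x(\sigma_A\equiv-)$ by a factor at most $C_0$. A single vertex in a field $H\geq0$ has product $(4\cosh^2H)^{-1}\le\e^{-2H}$. With $s$ independent fields its weight is thus at most $\lambda^s$, where $\lambda=\E\,\e^{-2\xi(x(\T))}<1$.

\paragraph{Paths.}
Let $w(s_1,\dots,s_j)$ be the weight of a path of $j$ vertices that receive $s_1,\dots,s_j$ independent fields. Put
\[
W_j(\eta,\rho)=\sum_{s_1,\dots,s_j\ge0}w(s_1,\dots,s_j)\prod_{i=1}^j(s_i+1)\,\rho_{s_i+1}\,\e^{\eta(s_i+2)} .
\]
This counts paths in which each vertex has one incoming half-edge, one outgoing half-edge and $s_i$ others. Deleting edges gives
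\begin{equation}\label{submult}
W_{i+j}\le C_0W_iW_j,\qquad w(s_1,\dots,s_j)\le C_0^{j}\lambda^{s_1+\dots+s_j}.
\end{equation}

We claim that $W_j(0,\rho)\to0$ as $j\to\infty$. For $u$ in generation $j$ of $\T$, let $y_u$ be the value of $x$ on the subtree of $u$, so that $F_j(y)=x(\T)$. Let $c_u$ be the derivative $\partial_uF_j$, evaluated after $y_u$ has been replaced by $0$. It is $\theta$ times the covariance of the spins at the root and at the parent of $u$, in the tree with the subtree of $u$ removed. By \eqref{two-point},
\[
\E\sum_uc_u=4\theta\,W_j(0,\rho).
\]
As a function of $y_u$ alone, $F_j$ is a constant plus $c_uy_u/(1+\gamma y_u)$, for some $\gamma\in[0,1]$. So $\partial_uF_j(y)\ge c_u/4$. Since all second derivatives of $F_j$ are nonpositive,
\[
x(\T)-F_j(y/2)\ge\frac12\sum_uy_u\,\partial_uF_j(y)\ge\frac18\sum_uy_uc_u .
\]
The mean of the left-hand side tends to zero by Lemma~\ref{lem-tree}. Given the tree up to generation $j$, the variable $y_u$ is independent of $c_u$ and has mean $\E x(\T)>0$. The claim follows.

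Choose $j_0$ with $C_0W_{j_0}(0,\rho)<1/2$. By the second bound in \eqref{submult} and dominated convergence, there is $\eta>0$ with $\e^\eta\lambda<1$ such that $C_0W_{j_0}(\eta,\rho^{(N)})\le1/2$ for all large $N$. The $W_j(\eta,\rho^{(N)})$ with $j<j_0$ are bounded. Hence, by the first bound in \eqref{submult},
\begin{equation}\label{path-sum}
\sum_{j\ge1}W_j(\eta,\rho^{(N)})\le C .
\end{equation}

\paragraph{Trees.}
A tree in $\mathcal A_v$ is built from $v$ by attaching at most $r$ disjoint paths, one after another. The half-edges at which they are attached can be chosen in at most $k(A)^r$ ways. Delete the attaching edges, separate the last vertex of each path from the rest, and add the boundedly many missing fields. This bounds $w(A)$ by a constant times a product of at most $r$ path weights and at most $r+1$ factors $\lambda^{d_u}$, one for $v$ and one for each last vertex.

Take $\eta_0=\eta/2$, so that $(1+o(1))^kk^r\e^{\eta_0k}\le C\e^{\eta k}$. Since $(\e^\eta\lambda)^d\le1$ for all $d$, \eqref{shape} bounds the sum in the lemma by $C(1+\sum_jW_j(\eta,\rho^{(N)}))^r$. This is bounded by \eqref{path-sum}.
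\end{proof}

\subsection{Cluster moments: Proof of Proposition~\ref{prop-low}(ii)}

Let $\vep_*$ be as in Lemma~\ref{lem-good}, and put $\mathcal E=\{S,S'\ge(M-\vep_*)N\}$. Take $A\in\mathcal A_v$ and $G\in\cG_N$ with $A\subseteq G$. As in \eqref{two-point},
\begin{equation}\label{active}
\bP(A\text{ active},\,\mathcal E)\le2p_*^{|A|-1}\mu(\sigma_A\equiv+)\,\mu\big(\sigma_A\equiv-,\ S\ge(M-\vep_*)N\big).
\end{equation}

The event that $\sigma$ is constant on $A$ has probability $2\mu(\sigma_A\equiv+)$. Conditionally on it, $\sigma$ is obtained by giving independent signs to the components of $\omega\sim\phi_G^A$. Let $K_A$ be the component containing $A$. If $|K_A|\ge\vep_*N$, changing its sign from minus to plus raises $S$ by at least $2\vep_*N$. So, by Lemma~\ref{lem-good}(ii),
\begin{equation}\label{flip}
\mu\big(\sigma_A\equiv-,\ S\ge(M-\vep_*)N\big)\le\mu(\sigma_A\equiv+)\,\phi_G^A(|K_A|<\vep_*N)+\e^{-cN}.
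\end{equation}

We now apply Lemma~\ref{lem-compare} to the single tree $A$, with $k=k(A)$. When (i)--(iii) of that lemma hold, $|K_A|<\vep_*N$ forces $I_1=0$. The latter event has conditional probability $1-\tanh H_1(a)\le2\e^{-2H_1(a)}$.

The functions $\log\mu_A^y(\sigma_A\equiv+)$ and $H_1(y)$ are Lipschitz in $y$ for the norm $\|\cdot\|_1$, with constants that depend only on $\beta$. Hence (i) implies that, for some $C_1=C_1(\beta)$,
\[
\mu_A^b(\sigma_A\equiv+)^2\,\e^{-2H_1(a)}
\le\e^{C_1\eta k}\mu_A^x(\sigma_A\equiv+)^2\,\e^{-2H_1(x)}
=\e^{C_1\eta k}\mu_A^x(\sigma_A\equiv+)\,\mu_A^x(\sigma_A\equiv-).
\]
Choose $\eta=\eta_0/(2C_1)$. Since $\e^{-cN}\le\e^{-5k}$ for $k\le k_N$, \eqref{active} and \eqref{flip} give
\begin{equation}\label{main-bound}
Q\big[\one_{\cG_N}\bP(A\text{ active},\,\mathcal E)\,\big|\,A\subseteq G\big]\le4\e^{\eta_0k/2}w(A)+4\e^{-5k}.
\end{equation}

Finally, we claim that
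\begin{equation}\label{count}
|\cC_v|^r\le\sum_{A\in\mathcal A_v}k(A)^{2r}\,\one\{A\subseteq G,\ A\text{ active}\}.
\end{equation}
Fix a spanning tree of active edges in $\cC_v$. Each $r$-tuple of vertices of $\cC_v$ spans, together with $v$, an active subtree $A$. Each such $A$ arises from at most $k(A)^r$ tuples. This proves \eqref{count} if all these subtrees have $k(A)\le k_N$. Otherwise, remove leaves other than $v$ from one of them until its total degree first drops to at most $k_N$. By the choice of $k_N$, we obtain an active $A\in\mathcal A_v$ with $k(A)\ge\sqrt N$, and this term alone is at least $N^r$.

Combining \eqref{main-bound} and \eqref{count},
\[
Q\,\bE\big[|\cC_v|^r\one_{\mathcal E}\big]
\le N^rQ(\cG_N^c)+4\sum_{A\in\mathcal A_v}Q(A\subseteq G)\,k(A)^{2r}\big(\e^{\eta_0k(A)/2}w(A)+\e^{-5k(A)}\big).
\]
By Lemmas~\ref{lem-good} and~\ref{lem-sum}, the right-hand side is bounded uniformly in $N$ and $v$. \qed

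\end{document}
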